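\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seteq}{\mathbin{:=}}

\title{Multiplicities in noncommutative cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The iterates of the Kontsevich map $(X,Y)\mapsto(XYX^{-1},(1+Y^l)X^{-1})$ are noncommutative Laurent polynomials, and Kontsevich suggested that all of their coefficients are $0$ or $1$. In this paper, we show that this is false for every $l\ge3$, and we determine the first iterate at which it fails. Moreover, in every wild type of rank two, the average coefficient grows doubly exponentially with the number of iterations. The proof rests on an expansion formula in which the terms are selected by a single forbidden factor in the free group.
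\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster algebras of rank two (\cite{FZ02}) are built from the birational maps $(x,y)\mapsto(y,(1+y^l)/x)$ of the plane. Kontsevich lifted these maps to noncommuting variables by setting
\[
K_l(X,Y)\seteq\bigl(XYX^{-1},\,(1+Y^l)X^{-1}\bigr).
\]
Let $F$ be the free group on $X$ and $Y$, and fix a skew field containing the group ring $\Z F$, for example the free skew field. For positive integers $p$ and $q$, we apply $K_p$ and $K_q$ alternately:
\begin{equation}\label{eq:def}
(X_0,Y_0)\seteq(X,Y),\qquad (X_{n+1},Y_{n+1})\seteq K_{r_n}(X_n,Y_n),
\end{equation}
where $r_n=p$ for even $n$ and $r_n=q$ for odd $n$. The elements $Y_n$ are called the \emph{noncommutative cluster variables of type $(p,q)$}. The type is said to be finite, affine or wild according as $pq\le3$, $pq=4$ or $pq\ge5$. The element $X_{n+1}$ differs from $Y_n$ only by a factor in $F$, so that it is enough to study $Y_n$.

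Kontsevich conjectured that $Y_n$ belongs to $\Z F$ and has non-negative coefficients. Di Francesco and Kedem proved both assertions in the affine types by means of path models (\cite{DK10}). The Laurent property was proved by Usnich for $p=q$ (\cite{Usn10}) and by Berenstein and Retakh in general (\cite{BR11}). The positivity was proved by Lee and Schiffler for $p=q$ (\cite{LS12}) and by Rupel in general (\cite{Rup12}).

These proofs of positivity express $Y_n$ as a sum of elements of $F$ indexed by combinatorial objects. However, such an expression does not tell whether two objects can give the same element of $F$. Let us call an element of $\Z F$ \emph{multiplicity-free} if all of its coefficients are $0$ or $1$. In \cite{Kon11}, Kontsevich suggested that every iterate of $K_l$ is multiplicity-free. To our knowledge, this has not been decided for any $l\ge3$.

\medskip
Our main result, Theorem~\ref{thm:main}, answers this question in the negative. For $p=q=l\ge3$, we prove that
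\[
\text{$Y_n$ is multiplicity-free}\quad\Longleftrightarrow\quad
\begin{cases}
n\le4&\text{if $l=3$,}\\
n\le3&\text{if $l\ge4$.}
\end{cases}
\]
Hence Kontsevich's suggestion holds exactly for $l\le2$. The failure is hard to see by expanding the iterates: for $l=3$, the $5403014$ terms of $Y_4$ are distinct, while $Y_5$ has more than $4\cdot10^{17}$ terms counted with multiplicity.

It turns out that large coefficients are typical. In every wild type, we show that both the largest coefficient and the average of the non-zero coefficients of $Y_n$ lie between $\exp(c_1\lambda^n)$ and $\exp(c_2\lambda^n)$ for large $n$. Here $c_1,c_2$ are positive constants and $\lambda=(\sqrt{pq}+\sqrt{pq-4})/2>1$. For completeness we also treat the affine types, where explicit expansions are available in \cite{DK10}.

\medskip
The main tool is the following formula (Theorem~\ref{thm:formula}). We use the basis $a=X^{-1}$, $b=XY^{-1}X^{-1}$ of $F$. Take a certain Christoffel word $D_n$ in two letters $h$ and $v$, substitute
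\[
h\mapsto a+ab^{-p},\qquad v\mapsto b+a^{-q}b,
\]
and expand the product. Then $Y_n$ is what remains after deleting the reduced words which contain the factor $b^{-1}a^{-1}$. In particular, nothing is deleted from the coefficient of a word in the letters $a$ and $b$ alone. Thus it suffices to find a short factor of $D_n$ whose expansion contains such a word twice, and to count the occurrences of this factor.

The closest earlier result is the formula of Rupel \cite{Rup19}, which builds on the compatible pairs of Lee, Li and Zelevinsky \cite{LLZ14}. The words $D_n$, viewed as maximal Dyck paths, and the four weights $a$, $ab^{-p}$, $b$, $a^{-q}b$ already appear there. In \cite{Rup19} the terms are selected by a compatibility condition on pairs of edges of the path, whereas our condition depends only on the resulting element of $F$. We give a direct proof of our formula, and none of the results quoted above is used in the paper.

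\medskip
Section~\ref{sec:words} collects the facts on words that we need. The expansion formula is proved in Section~\ref{sec:formula}. In Section~\ref{sec:ambiguous}, we construct the factors which produce multiplicities, case by case. In Section~\ref{sec:main}, we prove the main theorem.

\begin{convention}\hfill
\begin{enumerate}
\item We assume that $pq\ge4$, except in Remark~\ref{rem:one}.
\item If an object is attached to the pair $(p,q)$, then a superscript $*$ indicates the corresponding object attached to $(q,p)$.
\item A \emph{factor} of a word is a sequence of consecutive letters in it. Elements of $F$ are identified with reduced words in $a^{\pm1}$ and $b^{\pm1}$.
\item For a statement $\mathsf P$, the number $\delta(\mathsf P)$ is $1$ if $\mathsf P$ holds and $0$ otherwise.
\end{enumerate}
\end{convention}

\section{Combinatorics of words}\label{sec:words}

\subsection{The monoid $\M$}

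\begin{definition}\hfill
\begin{enumerate}[\rm(i)]
\item An element of $F$ is \emph{bad} if it contains the factor $b^{-1}a^{-1}$, and \emph{good} otherwise.
\item We denote by $\M$ the set of elements of $F$ such that
\begin{enumerate}[\rm(a)]
\item every maximal run of letters $a^{-1}$ has length at most $q$ and is followed by the letter $b$,
\item every maximal run of letters $b^{-1}$ has length at most $p$ and is preceded by the letter $a$.
\end{enumerate}
\end{enumerate}
\end{definition}

Note that an element of $\M$ neither ends with $a^{-1}$ nor begins with $b^{-1}$.

\begin{lemma}\label{lem:monoid}
Let $u,w\in\M$.
\begin{enumerate}[\rm(i)]
\item We have $uw\in\M$.
\item If $u$ or $w$ is bad, then $uw$ is bad.
\item If $u$ and $w$ are good and $i,j\ge1$, then $ua^ib^jw$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u_1z$ and $w=z^{-1}w_1$ as concatenations such that $u_1w_1$ is reduced. We claim that $z$ is a word in the letters $a$ and $b^{-1}$. Otherwise, consider the last letter of $z$ which is $a^{-1}$ or $b$. By condition (a) for $u$, it is $b$. Hence $z=z_1bz_2$, where $z_2$ is a word in $a$ and $b^{-1}$. Then $w$ begins with $z_2^{-1}b^{-1}$, and $z_2^{-1}$ is a word in $a^{-1}$ and $b$. This contradicts condition (b) for $w$.

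By the claim, all the letters $a^{-1}$ and $b$ of $u$ lie in $u_1$, and all the letters $a$ and $b^{-1}$ of $w$ lie in $w_1$. In particular, $u_1$ does not end with $a^{-1}$. Hence a maximal run of $a^{-1}$ in $u_1w_1$ is either a maximal run of $u$ or a final part of a maximal run of $w$, and it is still followed by $b$. Thus $uw$ satisfies (a), and (b) follows by symmetry. This proves (i).

By the claim again, a factor $b^{-1}a^{-1}$ of $u$ lies in $u_1$, and a factor $b^{-1}a^{-1}$ of $w$ lies in $w_1$. Hence we obtain (ii).

Finally, the concatenation $ua^ib^jw$ is reduced, and every factor $b^{-1}a^{-1}$ in it lies in $u$ or in $w$. This proves (iii).
\end{proof}

Hence $\Z\M$ is a subring of $\Z F$, and the span $J$ of the bad elements of $\M$ is a two-sided ideal of $\Z\M$. For a formal sum of elements of $F$, we set
\[
\pi\Bigl(\sum_{w}c_ww\Bigr)\seteq\sum_{w\text{ good}}c_ww .
\]
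Note that $\pi(J)=0$.

\subsection{Labellings}

A word in the letters $h$ and $v$ is called a \emph{path word}. A path word ending with $v$ is written uniquely as $h^{m_1}v\cdots h^{m_k}v$ with $m_j\ge0$. We call $h^{m_j}v$ its $j$-th \emph{block}, and $m_j$ the \emph{size} of this block. We shall use the path words
\[
L\seteq h^qv,\qquad S\seteq h^{q-1}v,\qquad N\seteq L^{p-1}S,\qquad N'\seteq L^{p-2}S,
\]
the last one only when $p\ge2$.

\begin{definition}
A \emph{labelling} of a path word $D$ is a word obtained from $D$ by replacing each $h$ with $h_0$ or $h_1$, and each $v$ with $v_0$ or $v_1$. The \emph{weight} $\wt(\omega)\in\M$ of a labelling $\omega$ is the product of the weights of its letters, where
\[
\wt(h_0)=a,\qquad\wt(h_1)=ab^{-p},\qquad\wt(v_0)=b,\qquad\wt(v_1)=a^{-q}b.
\]
\end{definition}

Set
\[
H\seteq a(1+b^{-p}),\qquad V\seteq(1+a^{-q})b,
\]
and let $D(H,V)\in\Z\M$ be the result of substituting $H$ for $h$ and $V$ for $v$ in $D$. We define
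\begin{equation}\label{eq:Phi}
\Phi(D)\seteq\pi\bigl(D(H,V)\bigr)=\sum_{\omega}\wt(\omega),
\end{equation}
where $\omega$ ranges over the labellings of $D$ with good weight.

The following two replacements of factors preserve the weight and shorten the word:
\[
\text{(R1)}\quad h_0^qv_1\longrightarrow v_0,\qquad\qquad\text{(R2)}\quad h_1v_0^p\longrightarrow h_0 .
\]
A word in $h_0,h_1,v_0,v_1$ is \emph{irreducible} if neither of them applies.

\begin{lemma}\label{lem:irr}
Distinct irreducible words have distinct weights.
\end{lemma}

\begin{proof}
Cut an irreducible word into pieces as follows. Each $v_1$ forms a piece together with all the letters $h_0$ immediately before it. Each $h_1$ forms a piece together with all the letters $v_0$ immediately after it. Each remaining letter is a piece by itself. The weights of the pieces are
\[
a^{-j}b\ \ (1\le j\le q),\qquad ab^{-i}\ \ (1\le i\le p),\qquad a,\qquad b,
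\]
and a piece is determined by its weight. A cancellation between adjacent pieces could occur only when $a$ is followed by $a^{-j}b$, or when $ab^{-i}$ is followed by $b$. Both are excluded by the way we cut. Hence the concatenation of the weights of the pieces is reduced.

In this reduced word, the pieces $a^{-j}b$ are the maximal runs of $a^{-1}$ together with the next letter, and the pieces $ab^{-i}$ are the maximal runs of $b^{-1}$ together with the previous letter. Thus all the pieces are recovered from the weight.
\end{proof}

We say that a labelling is \emph{plain} if it can be made irreducible by using (R1) only.

\begin{lemma}\label{lem:plain}
Let $D$ be a path word ending with $v$ whose blocks have positive size.
\begin{enumerate}[\rm(i)]
\item Distinct plain labellings of $D$ have distinct weights.
\item A labelling of $D$ which is not plain contains a factor
\[
h_1v_0\,(h_0^qv_1)^{p-1}\quad\text{or}\quad h_1h_0^qv_1\,(h_0^qv_1)^{p-1}.
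\]
\item If $D$ has no factor $vL^{p-1}$, then every labelling of $D$ is plain, and $\Phi(D)$ is multiplicity-free.
\end{enumerate}
\end{lemma}

\begin{proof}
The rule (R1) acts inside a single block, at most once in each block, and it decreases the size of the block by $q$. Let $\overline\omega$ be the word obtained from a labelling $\omega$ by applying (R1) wherever possible. Comparing the sizes of the blocks of $\overline\omega$ with those of $D$, we recover $\omega$ from $\overline\omega$. Hence (i) follows from Lemma~\ref{lem:irr}.

If $\omega$ is not plain, then $\overline\omega$ contains $h_1v_0^p$. The last $p-1$ letters of this factor are blocks of size $0$, so that they come from blocks $h_0^qv_1$ of $\omega$. Its first two letters come from $h_1v_0$ or from $h_1h_0^qv_1$. Thus we obtain (ii), and (iii) follows from (i) and (ii).
\end{proof}

\subsection{Christoffel words}

For integers $x\ge1$ and $y\ge0$, the (lower) \emph{Christoffel word} with $x$ letters $h$ and $y$ letters $v$ is
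\[
D[x,y]\seteq hv^{k_1}\cdots hv^{k_x},\qquad
k_i\seteq\lfloor iy/x\rfloor-\lfloor(i-1)y/x\rfloor .
\]
If $y\ge1$, then the $j$-th letter $v$ is preceded by exactly $\lceil jx/y\rceil$ letters $h$. Hence we have
\begin{equation}\label{eq:blocks}
D[x,y]=h^{m_1}v\cdots h^{m_y}v,\qquad m_j=\lceil jx/y\rceil-\lceil(j-1)x/y\rceil .
\end{equation}
Note that $k_i\le\lceil y/x\rceil$ and $m_j\in\{\lfloor x/y\rfloor,\lceil x/y\rceil\}$.

For a path word $D=hv^{k_1}\cdots hv^{k_m}$ with $0\le k_i\le q$, we set
\[
\sigma_q(D)\seteq h^{q-k_1}v\cdots h^{q-k_m}v .
\]
By \eqref{eq:blocks}, we have
\begin{equation}\label{eq:sigma}
\sigma_q\bigl(D[x,y]\bigr)=D[qx-y,\,x]\quad\text{whenever $y<qx$.}
\end{equation}

Let $\lambda\ge1$ be the real number with $\lambda+\lambda^{-1}=\sqrt{pq}$. Set $[0]\seteq0$ and $[n]\seteq\lambda^{n-1}+\lambda^{n-3}+\cdots+\lambda^{1-n}$ for $n\ge1$. For $n\ge1$, we define
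\[
(x_n,y_n)\seteq
\begin{cases}
\bigl([n],\ \sqrt{p/q}\,[n-1]\bigr)&\text{if $n$ is odd,}\\[2pt]
\bigl(\sqrt{q/p}\,[n],\ [n-1]\bigr)&\text{if $n$ is even.}
\end{cases}
\]
Since $[n+1]=\sqrt{pq}\,[n]-[n-1]$, we have
\begin{equation}\label{eq:xy}
(x_1,y_1)=(1,0),\qquad(x_{n+1},y_{n+1})=(qx_n^*-y_n^*,\ x_n^*).
\end{equation}
Hence $x_n$ and $y_n$ are integers with $x_n\ge1$ and $y_n\ge0$. We set
\[
D_n\seteq D[x_n,y_n].
\]
For $n\ge2$, the identity $[n]=\lambda[n-1]+\lambda^{1-n}$ and \eqref{eq:xy} give
\begin{equation}\label{eq:ratio}
\xi<x_n/y_n\le q\quad\text{and}\quad\lim_{n\to\infty}x_n/y_n=\xi,
\qquad\text{where }\ \xi\seteq\lambda\sqrt{q/p}=\frac{q}{1+\lambda^{-2}} .
\end{equation}

\begin{lemma}\label{lem:Dn}\hfill
\begin{enumerate}[\rm(i)]
\item We have $D_1=h$ and $D_{n+1}=\sigma_q(D_n^*)$.
\item Assume that $p,q\ge2$. Then $D_{n+2}$ is obtained from $D_n$ by replacing each factor $hv$ with $N'$ and each remaining letter $h$ with $N$.
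\item Assume that $pq\ge5$. Set $d\seteq q$ if $p\ge2$, and $d\seteq q-1$ if $p=1$. Then there exists $c>0$ such that, for all large $n$, every block of $D_n$ has size $d-1$ or $d$, and at least $c\lambda^n$ blocks have size $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from \eqref{eq:sigma} and \eqref{eq:xy}.

\smallskip\noindent
(ii) We have $\xi\ge q/2\ge1$, so that $x_n>y_n$. Hence $D_n$ is a product of words $h$ and $hv$, which are sent by $\sigma_p$ to $h^pv$ and $h^{p-1}v$, respectively. Since $\sigma_q(h^mv)=L^{m-1}S$ for $m\ge1$, the assertion follows from $D_{n+2}=\sigma_q\sigma_p(D_n)$.

\smallskip\noindent
(iii) Since $\lambda>1$, we have $p/2<\xi^*<p$. Moreover, \eqref{eq:xy} gives $\xi=q-1/\xi^*$. Hence $d-1<\xi<d$ in both cases. For large $n$, it follows from \eqref{eq:blocks} that every block has size $d-1$ or $d$, and the number of blocks of size $d$ is $x_n-(d-1)y_n$. This number is asymptotic to $(\xi-d+1)y_n$, and $y_n\ge\min(1,\sqrt{p/q})\,\lambda^{n-2}$.
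\end{proof}

\section{Expansion formula}\label{sec:formula}

\subsection{A substitution}

Let $\deg w$ denote the exponent sum of $b$ in $w\in F$. Let $R$ be the ring of formal sums $\sum_{w\in F}c_ww$ with $c_w\in\Z$ such that, for each $m\in\Z$, only finitely many $w$ with $\deg w\le m$ have $c_w\ne0$. It contains $\Z F$ as a subring. The element $\beta\seteq1+b^{-p}$ is invertible in $R$, with
\begin{equation}\label{eq:beta}
\beta^{-1}=b^p-b^{2p}+b^{3p}-\cdots .
\end{equation}
Hence $H=a\beta$ is invertible as well, and there is a unique ring homomorphism
\[
\theta\colon\Z F\to R,\qquad\theta(a)=b,\qquad\theta(b)=H^{-1}=\beta^{-1}a^{-1}.
\]

\begin{lemma}\label{lem:commute}
We have $\pi(\theta(f))=\theta(\pi(f))$ for every $f\in\Z\M^*$.
\end{lemma}

\begin{proof}
Let $u\in\M^*$. It is enough to show that all the words occurring in $\theta(u)$ are good if $u$ is good, and that all of them are bad if $u$ is bad. Write
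\[
u=a^{n_0}b^{\eps_1}a^{n_1}\cdots b^{\eps_m}a^{n_m}\qquad(\eps_i=\pm1),
\]
where $n_i\ne0$ whenever $0<i<m$ and $\eps_i=-\eps_{i+1}$. Set $\eps_0=\eps_{m+1}=0$. By the definition of $\M^*$, we have $n_i\ge-p$ for all $i$, and $n_i<0$ implies $\eps_{i+1}=1$. Hence $u$ is bad if and only if there exists $i$ such that
\begin{equation}\label{eq:badindex}
\eps_i=-1,\qquad\eps_{i+1}=1\qquad\text{and}\qquad n_i<0 .
\end{equation}

Since $\theta(b)=\beta^{-1}a^{-1}$ and $\theta(b^{-1})=a\beta$, we have
\[
\theta(u)=g_0\,a^{-\eps_1}g_1\cdots a^{-\eps_m}g_m,\qquad
g_i=b^{n_i}\beta^{\,\delta(\eps_i=-1)-\delta(\eps_{i+1}=1)} .
\]
Choose a term $b^{e_i}$ from each $g_i$, and consider $w=b^{e_0}a^{-\eps_1}b^{e_1}\cdots a^{-\eps_m}b^{e_m}$. If $0<i<m$ and $\eps_i=-\eps_{i+1}$, then $g_i=b^{n_i}$ and $e_i=n_i\neq0$. Hence $w$ is reduced as written. It is bad if and only if $\eps_{i+1}=1$ and $e_i<0$ for some $i$.

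Assume that $\eps_{i+1}=1$. If $\eps_i\ne-1$, then $g_i=b^{n_i}\beta^{-1}$, and \eqref{eq:beta} gives $e_i\ge n_i+p\ge0$. If $\eps_i=-1$, then $e_i=n_i$. Thus $w$ is bad if and only if \eqref{eq:badindex} holds for some $i$, as desired.
\end{proof}

\begin{proposition}\label{prop:subst}
Let $D=hv^{k_1}\cdots hv^{k_m}$ with $0\le k_i\le q$. Then we have
\[
b^{-1}\,\theta\bigl(\Phi^*(D)\bigr)\,b=\Phi\bigl(\sigma_q(D)\bigr).
\]
\end{proposition}

\begin{proof}
Recall that $H^*=a(1+b^{-q})$ and $V^*=(1+a^{-p})b$. Hence $\theta(H^*)=b(1+H^q)$ and $\theta(V^*)=a^{-1}$, which implies
\[
\theta\bigl(D(H^*,V^*)\bigr)=bEb^{-1},\qquad E\seteq E_{k_1}\cdots E_{k_m},\qquad E_k\seteq(1+H^q)a^{-k}b\in\Z\M .
\]
For $1\le j\le q$, the element $ab^{-p}a^{-j}b$ belongs to $J$, so that
\[
Ha^{-j}b\equiv a^{1-j}b\pmod J .
\]
Applying this repeatedly, we obtain $H^qa^{-k}b\equiv H^{q-k}b$ and $H^{q-k}a^{-q}b\equiv a^{-k}b$ for $0\le k\le q$. Hence $E_k\equiv H^{q-k}V$. Since $J$ is an ideal of $\Z\M$, it follows that
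\[
\pi(E)=\pi\bigl(H^{q-k_1}V\cdots H^{q-k_m}V\bigr)=\Phi\bigl(\sigma_q(D)\bigr).
\]
An element $w\in\M$ does not begin with $b^{-1}$, and hence $bwb^{-1}$ is good if and only if $w$ is good. Therefore Lemma~\ref{lem:commute} gives
\[
\theta\bigl(\Phi^*(D)\bigr)=\pi(bEb^{-1})=b\,\pi(E)\,b^{-1}=b\,\Phi\bigl(\sigma_q(D)\bigr)\,b^{-1}.\qedhere
\]
\end{proof}

\subsection{The formula}

Recall that $a=X^{-1}$ and $b=XY^{-1}X^{-1}$. We have
\[
Y=ab^{-1}a^{-1},\qquad C\seteq XYX^{-1}Y^{-1}=b^{-1}aba^{-1},\qquad CY=b^{-1}.
\]

\begin{theorem}\label{thm:formula}
For every $n\ge1$, we have $Y_n=\Phi(D_n)$ and $X_n=CY_{n-1}$.
\end{theorem}

\begin{proof}
Set $f_0\seteq Y$ and $f_n\seteq\Phi(D_n)$ for $n\ge1$. These elements of $\Z F$ are non-zero by \eqref{eq:Phi}, since the labelling by $h_0$ and $v_0$ has good weight. Consider the ring homomorphism $s\colon\Z F\to R$ given by $s(f)=b^{-1}\theta(f)b$. Since $HbH^{-1}=aba^{-1}$, we have $s(C)=C$. We also have
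\[
s(f_n^*)=f_{n+1}\qquad\text{for all $n\ge0$.}
\]
Indeed, $s(Y)=H=f_1$, and the case $n\ge1$ follows from Proposition~\ref{prop:subst} and Lemma~\ref{lem:Dn}\,(i).

Let us show that
\begin{equation}\label{eq:exchange}
f_{n+1}\,C\,f_{n-1}=1+f_n^{\,r_n}\quad\text{in $\Z F$ for $n\ge1$,}
\end{equation}
by induction on $n$, for $(p,q)$ and $(q,p)$ simultaneously. For $n=1$, it follows from $f_2=s(H^*)=(1+H^q)b$ and $Cf_0=b^{-1}$. Since $r_n^*=r_{n+1}$, applying $s$ to the $n$-th relation for $(q,p)$ yields the $(n+1)$-th relation for $(p,q)$. Thus \eqref{eq:exchange} holds.

Now we prove by induction that $Y_n=f_n$ and $X_nY_nX_n^{-1}Y_n^{-1}=C$. Both hold for $n=0$. If they hold up to $n$, then $X_{n+1}=X_nY_nX_n^{-1}=CY_n$. We have $Y_1=(1+Y^p)X^{-1}=H=f_1$, and for $n\ge1$ the relation \eqref{eq:exchange} gives
\[
Y_{n+1}=(1+f_n^{\,r_n})(Cf_{n-1})^{-1}=f_{n+1}.
\]
In particular $P\seteq1+Y_n^{r_n}$ is non-zero. Since $P$ commutes with $Y_n$, we obtain
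\[
X_{n+1}Y_{n+1}X_{n+1}^{-1}Y_{n+1}^{-1}=X_nY_nX_n^{-1}\,PY_n^{-1}P^{-1}=C .\qedhere
\]
\end{proof}

\subsection{Example}

Let $p=q=3$ and $n=3$, so that $D_3=LLS$ with $L=h^3v$ and $S=h^2v$. By Lemma~\ref{lem:monoid}\,(ii), each block of a labelling with good weight has good weight. Hence it either ends with $v_0$ or has the form $h_0^mv_1$. This leaves $9$ labellings of $L$ and $5$ labellings of $S$.

If the last block ends with $v_0$, then the weight contains no $a^{-1}$, and we get $9\cdot9\cdot4=324$ terms. If the last block is $h_0^2v_1$, then it has weight $a^{-1}b$, and the total weight is good exactly when the weight of the first two blocks ends with $b$. This gives $9\cdot4+5=41$ terms. Hence $Y_3$ has $365$ terms. This agrees with the specialization $X=Y=1$ of \eqref{eq:def}, which gives $1,2,9,365,5403014$ for $n=0,1,2,3,4$.

\section{Ambiguous words}\label{sec:ambiguous}

\begin{definition}
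A path word is \emph{ambiguous} if it has two distinct labellings with the same weight, and this weight has the form $a^ib^j$ with $i,j\ge1$.
\end{definition}

Note that $L$ has the labelling $h_0^qv_1$ of weight $b$. We shall construct two families of ambiguous words.

\begin{lemma}\label{lem:amb}
Assume that $q\ge2$. Let $G_1$ and $G_2$ be path words, possibly empty, which have labellings of weight $b^{p-1}$. Then the word
\[
h^2v\;G_1\;h^{q-1}v\;G_2\;h^jv
\]
is ambiguous for every $j\ge0$.
\end{lemma}

\begin{proof}
Let $\gamma_i$ be a labelling of $G_i$ of weight $b^{p-1}$. Then $\wt(h_1v_0\gamma_i)=a$. Consider the labellings
\begin{align*}
\omega'&\seteq h_0\,(h_1v_0\gamma_1)\,h_0^{q-2}\,(h_1v_0\gamma_2)\,h_0^jv_1,\\
\omega''&\seteq h_1\,\bigl((h_1v_0\gamma_1)\,h_0^{q-1}v_1\bigr)\,\gamma_2\,h_0^jv_0 .
\end{align*}
They are distinct, and we have
\begin{align*}
\wt(\omega')&=a\cdot a\cdot a^{q-2}\cdot a\cdot a^j\cdot a^{-q}b=a^{j+1}b,\\
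\wt(\omega'')&=ab^{-p}\cdot b\cdot b^{p-1}\cdot a^j\cdot b=a^{j+1}b .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:amb1}
Assume that $q=1$, so that $L=hv$. Then $L^2v\,L^{p-2}v$ is ambiguous.
\end{lemma}

\begin{proof}
Set $\gamma\seteq(h_0v_1)^{p-2}$, which has weight $b^{p-2}$. Then we have
\begin{align*}
\wt(h_1v_0\;h_0v_1\;v_0\;\gamma\;v_0)&=ab^{-p}\cdot b^{p+2}=ab^2,\\
\wt(h_0v_0\;h_1v_0\;v_0\;\gamma\;v_1)&=ab\cdot ab^{-p}\cdot b^{p}\cdot a^{-1}b=ab^2 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:many}
Assume that $pq\ge5$. Then there exist $\mu\ge1$ and $c>0$ such that, for all large $n$, the word $D_n$ contains at least $c\lambda^n$ pairwise disjoint ambiguous factors of length at most $\mu$.
\end{proposition}

Among $k$ factors of length at most $\mu$ with distinct starting positions, one can choose at least $k/\mu$ which are pairwise disjoint. Hence it is enough to find, for some $c>0$, at least $c\lambda^n$ positions at which an ambiguous factor of bounded length starts. We divide the proof into four cases. In each of them $n$ is large.

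\subsection{Case: $p\ge2$ and $q\ge3$}\label{subsec:generic}

By Lemma~\ref{lem:amb} with $G_1=G_2=L^{p-1}$ and $j=q-1$, the word
\begin{equation}\label{eq:M}
h^2v\,NN
\end{equation}
is ambiguous. By Lemma~\ref{lem:Dn}\,(ii), each block $L$ of $D_{n-2}$ gives a factor $N^{q-1}N'$ of $D_n$, which begins with $NN$. Unless the block is the first one, this factor is preceded by $S=h^{q-1}v$, which ends with $h^2v$. Hence the assertion follows from Lemma~\ref{lem:Dn}\,(iii).

\subsection{Case: $p\ge3$ and $q=2$}

In this case $L=h^2v$ and $S=hv$. The word $SN=hv\,L^{p-1}\,hv$ has the labelling $h_1v_0\,(h_0^2v_1)^{p-1}\,h_0v_1$ of weight $b$. Hence $G_1\seteq SNL^{p-2}$ has a labelling of weight $b^{p-1}$. By Lemma~\ref{lem:amb} with $G_2=L^{p-1}$ and $j=1$, the word
\[
L\,G_1\,S\,G_2\,S=LS\,N\,N'\,N
\]
is ambiguous.

By Lemma~\ref{lem:Dn}\,(ii), each block $L$ of $D_{n-4}$ other than the first block gives a factor $N$ of $D_{n-2}$ preceded by $S$. Since $p\ge3$, we obtain a factor $SLL$ of $D_{n-2}$. It gives in turn a factor $N'NN'NN'$ of $D_n$. The latter contains $LS\,NN'N$, because $N'$ ends with $LS$. Hence the assertion follows from Lemma~\ref{lem:Dn}\,(iii).

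\subsection{Case: $p=1$ and $q\ge5$}

By Lemma~\ref{lem:amb} with empty $G_1$ and $G_2$, the word $h^2v\,h^{q-1}v\,h^jv$ is ambiguous for every $j$. By Lemma~\ref{lem:Dn}\,(iii), the blocks of $D_n$ have size $q-2$ or $q-1$, and at least $c\lambda^n$ of them have size $q-1$. Each block of size $q-1$ which is neither the first nor the last is the middle block of such an ambiguous factor, with $j\le q-1$.

\subsection{Case: $p\ge5$ and $q=1$}

We have $D_n=\sigma_1(D_{n-1}^*)$. By Lemma~\ref{lem:Dn}\,(iii) for the pair $(1,p)$, the blocks of $D_{n-1}^*$ are $h^{p-2}v$ or $h^{p-1}v$, and at least $c\lambda^{n-1}$ of them are $h^{p-1}v$. The map $\sigma_1$ sends these blocks to $L^{p-3}v$ and $L^{p-2}v$, respectively. Both words end with $L^2v$, since $p\ge5$. Hence each block $h^{p-1}v$ other than the first block gives a factor $L^2v\,L^{p-2}v$ of $D_n$, which is ambiguous by Lemma~\ref{lem:amb1}.

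\medskip
This completes the proof of Proposition~\ref{prop:many}.

\subsection{Example}

Let $p=q=3$, so that $N=LLS$ and $N'=LS$. By Lemma~\ref{lem:Dn}\,(ii), we have
\[
D_5=NNN'\,NNN'\,NN'=NN\,L\;(SNN)\;N'NN'.
\]
The factor $SNN$ is the word \eqref{eq:M}. Writing $\ell\seteq h_0^3v_1$, its two labellings of weight $a^3b$ are
\begin{align*}
\omega'&=h_0h_1v_0\;\ell\,\ell\;h_0h_1v_0\;\ell\,\ell\;h_0h_0v_1,\\
\omega''&=h_1h_1v_0\;\ell\,\ell\;h_0h_0v_1\;\ell\,\ell\;h_0h_0v_0 .
\end{align*}
Label the other letters of $D_5$ by $h_0$ and $v_0$, and set
\[
A\seteq a^3b=X^{-2}Y^{-1}X^{-1},\qquad B\seteq a^2b=X^{-1}Y^{-1}X^{-1}.
\]
Then Theorem~\ref{thm:formula} shows that the element
\[
(A^2B)^2\,A^3B\,A^2B\,AB
\]
has coefficient at least $2$ in the fifth iterate $Y_5$ of $K_3$.

\section{Multiplicities}\label{sec:main}

\subsection{Lower bounds}

For a non-zero $f\in\Z F$ with non-negative coefficients, we denote by $\max(f)$ its largest coefficient and by $\av(f)$ the average of its non-zero coefficients.

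\begin{proposition}\label{prop:lower}
Let $D$ be a path word which contains $k$ pairwise disjoint ambiguous factors of length at most $\mu$. Then we have
\[
\max\bigl(\Phi(D)\bigr)\ge2^k\qquad\text{and}\qquad\av\bigl(\Phi(D)\bigr)\ge(1-2^{-\mu})^{-k}.
\]
\end{proposition}

\begin{proof}
Let $M_1,\dots,M_k$ be these factors. Let $\omega_t'\ne\omega_t''$ be labellings of $M_t$ with the same weight $a^{i_t}b^{j_t}$, where $i_t,j_t\ge1$.

Label each $M_t$ by $\omega'_t$ or $\omega''_t$, and label the other letters of $D$ by $h_0$ and $v_0$. We obtain $2^k$ labellings with the same weight. This weight is a word in $a$ and $b$, and hence it is good. Thus the first inequality follows from \eqref{eq:Phi}.

For $0\le t\le k$, let $\Omega_t$ be the set of labellings of $D$ with good weight whose restriction to $M_e$ differs from $\omega''_e$ for all $e\le t$. Then $|\Omega_0|$ is the sum of the coefficients of $\Phi(D)$. Replacing $\omega''_e$ with $\omega'_e$ does not change the weight. Hence $\Phi(D)$ has at most $|\Omega_k|$ non-zero coefficients, and it is enough to show that
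\[
|\Omega_t|\le(1-2^{-\mu})\,|\Omega_{t-1}|\qquad\text{for $1\le t\le k$.}
\]
Divide $\Omega_{t-1}$ into classes according to the restriction to the complement of $M_t$. Each class has at most $2^\mu$ elements. Fix a class, and let $u$ and $w$ be the weights of the parts to the left and to the right of $M_t$. Since the class is non-empty, $u$ and $w$ are good by Lemma~\ref{lem:monoid}\,(ii). Hence $ua^{i_t}b^{j_t}w$ is good by Lemma~\ref{lem:monoid}\,(iii). Thus the class contains a labelling which restricts to $\omega''_t$ on $M_t$, and this labelling does not belong to $\Omega_t$. Summing over the classes, we obtain the desired inequality.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $Y_n$ $(n\ge0)$ be the noncommutative cluster variables of type $(p,q)$, where $pq\ge4$.
\begin{enumerate}[\rm(i)]
\item Assume that $p=q=l\ge3$. Then $Y_n$ is multiplicity-free if and only if $n\le3$ or $(l,n)=(3,4)$.
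\item Assume that $pq\ge5$, and let $\lambda=(\sqrt{pq}+\sqrt{pq-4})/2$. Then there exist $c_1,c_2>0$ such that
\[
\exp(c_1\lambda^n)\le\av(Y_n)\le\max(Y_n)\le\exp(c_2\lambda^n)\quad\text{for all large $n$.}
\]
\item All the $Y_n$ are multiplicity-free if and only if $p=q=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The elements $Y_0=Y$ and $Y_1=H$ are multiplicity-free. For $n\ge2$, we use the formula $Y_n=\Phi(D_n)$ of Theorem~\ref{thm:formula}.

\medskip\noindent
(i) The words $D_2=L$ and $D_3=L^{l-1}S$ have no factor $vL^{l-1}$. Hence $Y_2$ and $Y_3$ are multiplicity-free by Lemma~\ref{lem:plain}\,(iii).

Assume that $l=3$ and $n=4$. The blocks of $D_4=NNN'$ have sizes
\[
(3,3,2,3,3,2,3,2).
\]
We shall show that distinct labellings of $D_4$ have distinct weights. This holds for two plain labellings by Lemma~\ref{lem:plain}\,(i).

By Lemma~\ref{lem:plain}\,(ii), a labelling which is not plain contains the factor $h_1v_0(h_0^3v_1)^2$, and this factor necessarily consists of the last two letters of the third block together with the fourth and fifth blocks. Replace it with $h_0$, by applying (R1) twice and (R2) once. This replacement is injective and preserves the weight. The result is a labelling of the path word with blocks of sizes $(3,3,4,3,2)$, which has no factor $vL^2$. By Lemma~\ref{lem:plain}\,(i) and (iii), the result is plain and is determined by its weight. Hence two distinct labellings which are not plain have distinct weights.

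It remains to compare a plain labelling with one which is not plain. The weight of a labelling $\omega$ of $D_4$ determines the number of letters $h_1$ in $\omega$, through the exponent sum of $b$. By Lemma~\ref{lem:irr}, it also determines the irreducible word obtained from $\omega$. This word has as many letters $h_1$ as $\omega$ if $\omega$ is plain, and one fewer otherwise. Hence the weight determines whether $\omega$ is plain. Thus $Y_4$ is multiplicity-free.

In the remaining cases, by Proposition~\ref{prop:lower} it is enough to find the ambiguous factor \eqref{eq:M} in $D_n$. Note that $\xi=\lambda>l-1$. Assume that $l\ge4$ and $n\ge4$. By \eqref{eq:blocks} and \eqref{eq:ratio}, the first block of $D_{n-2}$ is $L$. Hence $D_n$ begins with $N^{l-1}$ by Lemma~\ref{lem:Dn}\,(ii), and $N^3$ contains \eqref{eq:M}.

Assume that $l=3$ and $n\ge5$. Then $y_{n-2}\ge3$ and $5/2<\lambda<x_{n-2}/y_{n-2}\le3$. By \eqref{eq:blocks}, the word $D_{n-2}$ begins with $LL$. Hence $D_n$ begins with $NNN'NN$, which contains \eqref{eq:M}.

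\medskip\noindent
(ii) The lower bound follows from Proposition~\ref{prop:many} and Proposition~\ref{prop:lower}. The word $D_n$ has $2^{x_n+y_n}$ labellings, and $x_n+y_n=O(\lambda^n)$ since $\lambda>1$. This gives the upper bound.

\medskip\noindent
(iii) If $p=q=2$, then $D_n=D[n,n-1]=LS^{n-2}$ for $n\ge2$. It has no factor $vL$, and hence $Y_n$ is multiplicity-free by Lemma~\ref{lem:plain}\,(iii).

By (ii), it remains to consider the types $(1,4)$ and $(4,1)$. For $(p,q)=(1,4)$, we have $D_4=D[8,3]=h^3v\,h^3v\,h^2v$. It contains $h^2v\,h^3v\,h^2v$, which is ambiguous by Lemma~\ref{lem:amb}. For $(p,q)=(4,1)$, we have $D_5=\sigma_1(D[8,3])=L^2v\,L^2v\,Lv$. It contains $L^2v\,L^2v$, which is ambiguous by Lemma~\ref{lem:amb1}. In both cases, Proposition~\ref{prop:lower} gives a coefficient which is at least $2$.
\end{proof}

\begin{remark}\label{rem:one}
For $p=q=1$, a direct computation with \eqref{eq:def} gives
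\[
Y_1=a+ab^{-1},\qquad Y_2=a+b+ab,\qquad Y_3=b+a^{-1}b,\qquad Y_4=b^{-1}a^{-1}b,
\]
and $Y_{n+5}=CY_nC^{-1}$. Together with Theorem~\ref{thm:main}, this shows that all the iterates of $K_l$ are multiplicity-free if and only if $l\le2$.
\end{remark}

\begin{thebibliography}{Rup19}

\bibitem[BR11]{BR11} A.~Berenstein and V.~Retakh, \emph{A short proof of Kontsevich's cluster conjecture}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 119--122.

\bibitem[DK10]{DK10} P.~Di Francesco and R.~Kedem, \emph{Discrete non-commutative integrability: proof of a conjecture by M.~Kontsevich}, Int. Math. Res. Not. IMRN (2010), no.~21, 4042--4063.

\bibitem[FZ02]{FZ02} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[Kon11]{Kon11} M.~Kontsevich, \emph{Noncommutative identities}, arXiv:1109.2469.

\bibitem[LLZ14]{LLZ14} K.~Lee, L.~Li and A.~Zelevinsky, \emph{Greedy elements in rank 2 cluster algebras}, Selecta Math. (N.S.) \textbf{20} (2014), 57--82.

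\bibitem[LS12]{LS12} K.~Lee and R.~Schiffler, \emph{Proof of a positivity conjecture of M.~Kontsevich on non-commutative cluster variables}, Compos. Math. \textbf{148} (2012), 1821--1832.

\bibitem[Rup12]{Rup12} D.~Rupel, \emph{Proof of the Kontsevich non-commutative cluster positivity conjecture}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 929--932.

\bibitem[Rup19]{Rup19} D.~Rupel, \emph{Rank two non-commutative Laurent phenomenon and pseudo-positivity}, Algebr. Comb. \textbf{2} (2019), 1239--1273.

\bibitem[Usn10]{Usn10} A.~Usnich, \emph{Non-commutative Laurent phenomenon for two variables}, arXiv:1006.1211.

\end{thebibliography}

\end{document}
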